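\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Oh}{\mathcal O}
\newcommand{\ft}{\mathfrak t}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\SPB}{\mathcal{SPB}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trk}{trk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
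\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title[Stability thresholds and smoothability]{Singular principal bundles on nodal curves:\\ stability thresholds and smoothability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mu\~noz Casta\~neda and Schmitt obtained the projective moduli space of semistable singular principal $G$-bundles on a nodal curve as the moduli space of $\delta$-semistable pseudo bundles, for an unspecified large value of $\delta$. We prove their theorem with an explicit and nearly optimal threshold. For every faithful representation of $G$, we find the exact order of growth of the best threshold on stable curves of genus $g$: it is zero, linear, or quadratic in $g$. We also describe the closure of the part of the universal moduli space which belongs to smooth curves, and we list the representations for which this closure is the whole space. The same analysis answers a question of Wilson on the density of principal bundles among the singular ones.
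\end{abstract}
\maketitle

\section*{Introduction.}

Let $G$ be a non-trivial connected semisimple group over $\C$. Ramanathan's moduli spaces of semistable principal $G$-bundles \cite{Ram} form a family over ${\mathcal M}_g$, and one would like to continue this family over $\ol{\mathcal M}_g$, as Pandharipande did for vector bundles \cite{Pan}. Several approaches to such degenerations exist, see \cite{Fal}, \cite{Sol}, and \cite{Bal}. This note concerns the one initiated by Schmitt. It depends on a faithful representation $\sigma\colon G\lra\SL(V)$, say of dimension $r$. Its objects are the pseudo $G$-bundles. These are torsion free sheaves of rank $r$ with an extra structure which is encoded in a tensor field of some degree $a$. For each $\delta\in\Q_{>0}$, Mu\~noz Casta\~neda constructed projective moduli spaces of $\delta$-semistable pseudo $G$-bundles on a nodal curve \cite{MunPap} and over $\ol{\mathcal M}_g$ \cite{MunUniv}.

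A pseudo $G$-bundle which is a principal bundle on a dense open subset is called a singular principal $G$-bundle. For these, there is a notion of semistability without a parameter. The main theorem of Mu\~noz Casta\~neda and Schmitt (\cite{MS}, Theorem 3.3, together with Theorem 2.11) says that the two notions agree for $\delta\gg0$, so that semistable singular principal $G$-bundles have a projective moduli space. For irreducible base varieties, such statements go back to \cite{SchClose}, \cite{SchGB}, \cite{SchNod}, \cite{GLSS}, and \cite{Lan}. They are derived from boundedness theorems, and we know of no explicit threshold for singular curves in the literature. They also leave open whether the moduli space on a singular curve is a limit of Ramanathan's spaces. Wilson, who related the construction to conformal blocks, had to restrict to the closure of the genuine principal bundles. He asked whether these are dense for suitable $\sigma$ (\cite{Wil}, after Theorem 1.2).

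Our first result (Theorem \ref{thm:threshold}) makes the theorem of \cite{MS} effective. Let $C$ be a connected nodal curve with normalization $\wt C$ and components $C_j$ of geometric genus $g_j$. Let $\mathcal L$ be a polarization, of degree $\ell_j$ on $C_j$, and fix the Euler characteristic $\chi$ of the sheaves. Singular principal bundles exist only if $N:=r\chi(\Oh_{\wt C})-\chi\ge0$. In that case, the two notions of (semi)stability agree as soon as
\[
a\delta>\chi+r\deg(\mathcal L)\cdot\max_j\frac{g_j-1+N}{\ell_j}.
\]
The right hand side depends on $\sigma$ only through $r$. Among bounds of this kind, it is optimal on smooth curves of positive genus, for $r\ge3$, and nearly optimal on nodal curves without rational components (Remark \ref{rem:sharp}).

For an individual representation, the following classes are decisive. We call $\sigma$ \emph{standard}, if $G=G_1\times\cdots\times G_k$ and $V$ is a direct sum of trivial representations and of copies of $V_1,\dots,V_k$, where each $(G_i,V_i)$ is $(\Symp_{2m},\C^{2m})$, $m\ge1$, or $(\SO_m,\C^m)$, $m\ge3$. We call $\sigma$ \emph{almost standard}, if $\SO_3$ with its irreducible representation $\C^5$ is allowed as a further factor. Let $\Delta_\sigma(g)$ be the best threshold for $a\delta$ which works in degree zero on all canonically polarized stable curves of genus $g$. Theorems \ref{thm:growth} and \ref{thm:density} give the table below. Its last three columns say whether \emph{all} singular principal $G$-bundles of degree zero on a given singular nodal curve $C$ have the indicated property.

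\begin{center}
\small
\begin{tabular}{l|c|c|c|c}
$\sigma$ & $\Delta_\sigma(g)$ & principal off & smoothable & limit of principal\\
 & & the nodes & & bundles on $C$\\ \hline
standard & $0$ & yes & yes & yes\\
other almost standard & $\asymp g$ & yes & yes & no\\
other self-dual & $\asymp g$ & yes & no & no\\
not self-dual & $\asymp g^2$ & no & no & no
\end{tabular}
\end{center}

The last column answers Wilson's question. The positive entries in the column ``principal off the nodes'' are Theorem 3.5 of \cite{MS}, and the positive entries for standard representations are in line with Faltings' local models for symplectic and orthogonal sheaves \cite{Fal}. Semistability does not remove the non-smoothable objects: the part of the universal moduli space over ${\mathcal M}_g$ is dense if and only if $\sigma$ is almost standard (Theorem \ref{thm:universal}). So, for $\SL_m$, $m\ge3$, and for the exceptional groups, no choice of $\sigma$ yields a flat family.

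The tools from invariant theory are those of Kempf \cite{Ke} and Ramanan and Ramanathan \cite{RR}, which already underlie \cite{SchGB}. The idea of comparing a filtration with its nearest point projection in a building is taken from the theory of tensor products of semistable objects, see \cite{Cor}. We use it in place of a boundedness theorem. The description of limits by equivariant bundles near a node is well known from \cite{AV}, \cite{Kau}, \cite{Sol}, and \cite{Bal}. Our examples rest on the elementary direction of the theorem of Mehta and Seshadri \cite{MeSe}.

\section{Lemmas from geometric invariant theory}

Put $W:=V^\vee$, and let $I_d$ be the space of $G$-invariant $d$-linear forms on $W$, $d\ge1$. We fix a maximal torus $T\subset G$ and set $\ft:=X_\star(T)\otimes\Q$. Unless another module is named, a \emph{weight} $\psi$ is a weight of $T$ in $W$. Sums of numbers over the weights are taken with multiplicities. Note that $\sum_\psi\psi=0$.

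Let $\mathbb E$ be a finite dimensional vector space over a field $k\supset\C$. A \emph{flag} on $\mathbb E$ is an increasing filtration $(\mathbb E_{\le\gamma})_{\gamma\in\Q}$ which comes from a $\Q$-grading. We identify it with the function $\la(v):=\min\{\gamma\mid v\in\mathbb E_{\le\gamma}\}$ on $\mathbb E\setminus\{0\}$. A basis $(e_i)$ is \emph{adapted} to $\la$, if $\la(\sum c_ie_i)=\max\{\la(e_i)\mid c_i\ne0\}$. Two flags $\la,\la'$ have a common adapted basis, and the numbers
\[
\tr\la:=\sum\la(e_i),\quad \langle\la,\la'\rangle:=\sum\la(e_i)\la'(e_i),\quad d(\la,\la')^2:=\sum\bigl(\la(e_i)-\la'(e_i)\bigr)^2
\]
do not depend on its choice. We write $\|\la\|^2:=\langle\la,\la\rangle$. In such a basis, one sees that
\begin{equation}\label{eq:dist}
\la\le\la'+d(\la,\la'),\qquad\text{and}\qquad \la'\le\la\ \Longrightarrow\ d(\la,\la')\le\tr\la-\tr\la'.
\end{equation}
For a connected reductive subgroup $H\subset\GL(W)$, an \emph{$H$-flag} is a flag $\beta$ on $W_k$ which is defined over $\ol k$ by a rational one parameter subgroup of $H$. It induces a flag $\beta_R$ on each $H$-module $R$. The same terms apply after twisting by an $H$-torsor. Every $G$-flag has trace zero.

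Let $\G$ be a torsion free sheaf on a reduced projective curve. A \emph{flag on $\G$} is a tuple $\la=(\la_j)$ of flags on its fibers at the generic points. It defines saturated subsheaves $\G_{\le\gamma}$, and we put
\[
\chi_\G(\la):=\sum_\gamma\gamma\cdot\chi(\gr_\gamma\G).
\]
On a smooth curve, $\deg_\G(\la)$ is defined in the same way. Suppose that $\G\subset\G'$ are torsion free and that $\G'/\G$ has finite length. The images of the sheaves $\G'_{\le\gamma}$ define a flag $\la_c$ on each stalk $(\G'/\G)_c$. Since $\G_{\le\gamma}=\G\cap\G'_{\le\gamma}$, we have
\begin{equation}\label{eq:colength}
\chi_{\G'}(\la)-\chi_\G(\la)=\sum_c\tr\la_c.
\end{equation}
If $\la_j\le\la_j'+s$ holds for a constant $s$ and all components through $c$, then $\la_c\le\la'_c+s$, so that
\begin{equation}\label{eq:lipschitz}
\tr\la_c\le\tr\la'_c+s\cdot\dim(\G'/\G)_c.
\end{equation}

The first lemma is the argument of Kempf and Ramanan--Ramanathan (see \cite{RR}, Proposition 1.12), in the form in which we need it.

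\begin{Lem}\label{lem:RR}
Let $P$ be a principal $H$-bundle on a smooth connected projective curve $Y$ with function field $K$, and $F:=P(W)$. Let $R$ be an $H$-module, $u\neq0$ a vector in the generic fiber of $P(R)$, and $\mathcal N\subset P(R)$ the line subbundle spanned by $u$. The function
\[
\Psi(\beta):=\|\beta\|^2+2\beta_R(u)
\]
has a unique minimizer $\beta$ among the $H$-flags on $F_{\ol K}$. It is defined over $K$, and
\[
\beta_R(u)=-\|\beta\|^2,\qquad \deg_F(\beta)\le-\deg\mathcal N.
\]
\end{Lem}

\begin{proof}
On the real cocharacters of a maximal torus, $\Psi$ is a positive definite rational quadratic form plus twice the maximum of the characters which occur in $u$. So, it is strictly convex there, with a rational minimizer. Up to conjugation, only finitely many such functions occur, and any two $H$-flags come from one maximal torus. This gives existence and uniqueness. Galois descent shows that $\beta$ is defined over $K$. Comparing $\beta$ with its positive multiples gives $\beta_R(u)=-\|\beta\|^2$.

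Replacing $u$ by a tensor power, we may assume that $\beta$ comes from a one parameter subgroup. It reduces $P$ to a parabolic subgroup, and we get a principal bundle $P_L$ for the Levi quotient $L$. Let $\ol u$ be the image of $u$ in the graded piece $\ol R$ of $R$ of weight $\beta_R(u)$, and $\vartheta$ the character $\prod_\gamma\det(\gr_\gamma W)^\gamma$ of $L$. For a one parameter subgroup $\zeta$ of $L$, the derivative of $\Psi(\beta+\eps\zeta)$ at $\eps=0^+$ is $2\bigl(\langle\vartheta,\zeta\rangle+\zeta_{\ol R}(\ol u)\bigr)$, and it is non-negative. By the Hilbert--Mumford criterion, an invariant polynomial of some degree $m>0$ on $\ol R\otimes\vartheta$ does not vanish at $\ol u\otimes1$. It defines a non-zero homomorphism $(\mathcal N\otimes P_L(\vartheta))^{\otimes m}\lra\Oh_Y$. Finally, $\deg P_L(\vartheta)=\deg_F(\beta)$.
\end{proof}

For $b\in\ft$, let $x^b$ be the corresponding point of $T$ over the field of Puiseux series in $x$, and $Z_b$ the identity component of the centralizer of $\exp(2\pi ib)$ in $G$. For $z\in Z_b$, the element $x^bzx^{-b}$ is Galois invariant, so it involves only integral powers of $x$. A Puiseux series is \emph{regular}, if it has no negative exponents. The next lemma is a version of the root stack valuative criterion of \cite{BIS}. We include a direct proof in the manner of Moy and Prasad \cite{MP}.

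\begin{Lem}\label{lem:valuative}
Let $k\supset\C$ be algebraically closed, $X$ a $G$-module, and $h\in X\otimes k((x))$. Assume that all invariant polynomials have regular values at $h$ and that $h$ is not in the null cone. Then, there are $g\in G(k((x)))$ and $b\in\ft$, such that $x^{-b}gh$ is regular and its constant term has a closed orbit.
\end{Lem}

\begin{proof}
Let $m(g,b):=\min_\psi\bigl(\ord(gh)_\psi-\psi(b)\bigr)$, where $\psi$ runs through the weights of $X$. A homogeneous invariant $f$ satisfies $\ord f(h)\ge\deg(f)\cdot m(g,b)$, so $m(g,b)$ is bounded above. For fixed $g$, maximizing over $b$ is a linear program with integral right hand side whose matrix belongs to a finite list. The optimal values thus have bounded denominators, and some pair $(g,b)$ attains the overall maximum $m$. The constant term $h_0$ of $x^{-m}x^{-b}gh$ is an eigenvector of $s:=\exp(2\pi ib)$ with eigenvalue $\exp(-2\pi im)$.

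Let $S$ be the closed orbit in $\ol{Gh_0}$, and assume that $S=\{0\}$ or $m=0$. If $h_0\notin S$, then $s$ lies in Kempf's parabolic subgroup for $(h_0,S)$, and every maximal torus of this subgroup contains a one parameter subgroup $\zeta$ with $\lim_{q\to0}\zeta(q)h_0\in S$ (\cite{Ke}, Theorem 3.4 and Corollary 3.5). So, we may choose $\zeta$ in $Z_b$. Replacing $g$ by $x^bzx^{-b}g$, $z\in Z_b$, replaces $h_0$ by $zh_0$, so we may move $\zeta$ into $T$. For $b':=b-\eps\zeta$, $\eps>0$ small, the series $x^{-m}x^{-b'}gh$ is regular and has its constant term in $S$.

By the maximality of $m$, this rules out $S=\{0\}$. Hence, $f(h_0)\ne0$ for a homogeneous invariant $f$ of positive degree, and $\deg(f)\cdot m=\ord f(h)\ge0$. If $m>0$, the constant term of $x^{-b}gh$ is $0$. If $m=0$, the preceding paragraph concludes the proof.
\end{proof}

A flag $\la$ on $W_k$ is \emph{admissible}, if
\begin{equation}\label{eq:adm}
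f\in I_d,\quad f(v_1,\dots,v_d)\ne0\qquad\Longrightarrow\qquad\la(v_1)+\cdots+\la(v_d)\ge0.
\end{equation}
For an adapted basis $(e_i)$, this means that all invariant polynomials on $W^{\oplus r}$ have regular values at $(x^{\la(e_i)}e_i)_i$. Every $G$-flag is admissible.

\begin{Cor}\label{cor:adm}
If $\la$ is admissible, there is a $G$-flag $\beta\le\la$ over $\ol k$. In particular, $\tr\la\ge0$, and equality holds only if $\la$ is a $G$-flag.
\end{Cor}

\begin{proof}
After replacing $\la$ by a multiple, Lemma \ref{lem:valuative} provides $g\in G(\ol k((x)))$, such that all the $gx^{\la(e_i)}e_i$ are regular. Take a Birkhoff decomposition $g=g_+x^{-\zeta}g_-$ with $g_+\in G(\ol k[[x]])$, $\zeta\in X_\star(T)$, and $g_-\in G(\ol k[x^{-1}])$. Let $g_0$ be the constant term of $g_-$. The $\psi$-component of $x^{-\zeta}g_-x^{\la(e_i)}e_i$ contains the term $x^{\la(e_i)-\psi(\zeta)}(g_0e_i)_\psi$. So, $(g_0e_i)_\psi=0$ for $\psi(\zeta)>\la(e_i)$. The flag $\beta$ of $g_0^{-1}\zeta g_0$ therefore satisfies $\beta(e_i)\le\la(e_i)$ for all $i$, whence $\beta\le\la$. The last assertion follows from \eqref{eq:dist}.
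\end{proof}

\begin{Cor}\label{cor:nearest}
Let $P$ be a principal $G$-bundle on $Y$ and $\la$ an admissible flag on $F=P(W)$. Among the $G$-flags on $F_{\ol K}$, there is a unique one, $\beta$, which is nearest to $\la$. It is defined over $K$, and
\[
\deg_F(\beta)\le\deg_F(\la),\qquad\la\le\beta+\tr\la.
\]
\end{Cor}

\begin{proof}
We may assume that the values $\gamma_1<\cdots<\gamma_{s+1}$ of $\la$ are integers. Let $r_i$ be the rank of $F_{\le\gamma_i}$ and $u$ the Pl\"ucker vector of $\la$ for $R:=\bigotimes_{i\le s}(\bigwedge^{r_i}W)^{\otimes(\gamma_{i+1}-\gamma_i)}$. Since $G$-flags have trace zero and $\deg F=0$, summation by parts gives $\langle\la,\beta\rangle=-\beta_R(u)$ and $\deg_F(\la)=-\deg\mathcal N$. So, $d(\la,\beta)^2=\|\la\|^2+\Psi(\beta)$, and Lemma \ref{lem:RR} yields everything but the last inequality. For that, take a $G$-flag $\beta'\le\la$. Then, $d(\la,\beta)\le d(\la,\beta')\le\tr\la$, and we apply \eqref{eq:dist}.
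\end{proof}

\section{Singular principal bundles at a node}

Let $C$ be a connected projective curve whose only singularities are $n$ nodes. We denote by $C^\circ$ its smooth locus, by $C_1,\dots,C_t$ its components, and by $\nu\colon\wt C\lra C$ its normalization. As in \cite{MS}, a \emph{pseudo $G$-bundle} is a torsion free sheaf $\E$ of rank $r$ on each component, together with an algebra homomorphism $\tau\colon{\rm Sym}^\star(\E\otimes V)^G\lra\Oh_C$ which is non-zero in some positive degree. It has \emph{degree} $\chi(\E)-r\chi(\Oh_C)$. The homomorphism $\tau$ amounts to a system of forms $f_\tau\colon\E^{\otimes d}\lra\Oh_C$, $f\in I_d$. At the geometric generic point of $C_j$, these are the pullbacks of the forms $f$ under a linear map $h_j$ from the fiber of $\E$ to $W$.

We call $C_j$ \emph{good}, if $h_j$ is invertible, that is, if $\det_\tau$ is non-zero on $C_j$, and \emph{bad} otherwise. A point is \emph{good}, if all components through it are. The \emph{singular principal $G$-bundles} are the pseudo $G$-bundles without bad components. Let $\F$ be $\nu^\star\E$ modulo torsion and $\F_j$ its restriction to the normalization $\wt C_j$ of $C_j$. The forms $f_\tau$ extend to $\F$. The \emph{defect} at a good point $c$ is
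\[
N_c:=\dim(\nu_\star\F/\E)_c+\sum_{\nu(p)=c}\ord_p\bigl(\det\nolimits_\tau\colon\det\F\lra\Oh_{\wt C}\bigr)\ \ge0.
\]
A good point $c\in C^\circ$ has defect zero if and only if $(\E,\tau)$ is a principal $G$-bundle near $c$. For a singular principal $G$-bundle, Riemann--Roch gives
\begin{equation}\label{eq:total}
\sum_cN_c=r\chi(\Oh_{\wt C})-\chi(\E)=:N.
\end{equation}
In degree zero, $N=rn$.

\subsection*{Local models}
Write the completed local ring at a good node $c$ as $A=\C[[x,y]]/(xy)$. All $G$-torsors over $\C((x))$ are trivial \cite{St}. So, the completion of $\E$ becomes a \emph{$G$-lattice}, by which we mean a finitely generated $A$-submodule $E\subset W((x))\oplus W((y))$ of full rank on which all invariant forms take values in $A$. Its class under the group $G(\C((x)))\times G(\C((y)))$ is the \emph{local type} of $(\E,\tau)$ at $c$. The defect $N_c$ is the relative index $N(E)$ of $E$ in $W[[x]]\oplus W[[y]]$. Replacing $E$ by another $G$-lattice yields another pseudo $G$-bundle, unchanged away from $c$.

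For $b\in\ft$, we define
\[
W^b:=\bigoplus_{\psi(b)\in\Z}W_\psi,\qquad L_b:=\{u\in W((x))\mid x^{-b}u\text{ is regular}\}=\bigoplus_\psi x^{\lceil\psi(b)\rceil}W_\psi[[x]].
\]
Let $\ev_b\colon L_b\lra W^b$ send $u$ to the constant term of $x^{-b}u$. This map is surjective, with kernel $\bigoplus_\psi x^{\lfloor\psi(b)\rfloor+1}W_\psi[[x]]$. We use the same notation on the $y$-branch. If $W^b=W^{b'}$, then
\[
E(b,b'):=\{(u,v)\in L_b\oplus L_{b'}\mid\ev_b(u)=\ev_{b'}(v)\}
\]
is a $G$-lattice, because $f(u_1,\dots,u_d)=f(x^{-b}u_1,\dots,x^{-b}u_d)$ for $f\in I_d$. With the abbreviation $[s]:=(\lceil s\rceil+\lfloor s\rfloor)/2$, we have $\sum_\psi\lceil\psi(b)\rceil=\sum_\psi[\psi(b)]+(r-\dim W^b)/2$. Hence,
\begin{equation}\label{eq:defect}
N\bigl(E(b,b')\bigr)=r+\sum_\psi[\psi(b)]+\sum_\psi[\psi(b')].
\end{equation}
A local type is \emph{balanced}, if it is that of some $E(b,-b)$. Its defect is then $r$.

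The \emph{cell} of $b$ consists of the points of $\ft$ at which all the functions $\lceil\psi\rceil$ and $\lfloor\psi\rfloor$ take the same values as at $b$. We write $b\sim b_1$, if the cells of $b$ and $b_1$ differ by a translation from $X_\star(T)$. The local type of $E(b,b')$ depends only on the classes of $b$ and $b'$ for this relation.

Put $U:=W^b$. Let $S_U$ be the identity component of the stabilizer of the subspace $U$ in $G$, and $G_U$ its image in $\GL(U)$. The element $\exp(2\pi ib)\in S_U$ acts trivially on $U$. So do, therefore, its eigenspaces in ${\rm Lie}(S_U)$ for eigenvalues other than $1$. It follows that $Z_b\subset S_U$ maps onto $G_U$. Since $\ev_b(x^bzx^{-b}u)=z\ev_b(u)$ for $z\in Z_b$, we see:
\begin{equation}\label{eq:twist}
\text{for }z\in G_U,\quad\{(u,v)\mid z\ev_b(u)=\ev_{b'}(v)\}\text{ has the local type of }E(b,b').
\end{equation}
We will also use the Iwahori subgroup attached to an alcove whose closure contains $b$. For each of its elements $g$, the series $x^{-b}gx^b$ is regular, with constant term in $Z_b$. So, $g$ preserves $L_b$ and induces an element of $G_U$ on $U$.

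\begin{Lem}\label{lem:iso}
If $E(b,b')$ and $E(b_1,b_1')$ have the same local type, there are $w,w'\in N_G(T)$ which agree on $W^b$ and satisfy $wb\sim b_1$ and $w'b'\sim b_1'$. Moreover, $E(b,b')$ is balanced if and only if $wb'\sim-b$ holds for some $w\in N_G(T)$ which acts trivially on $W^b$.
\end{Lem}

\begin{proof}
Let $(g,g')$ carry the first lattice to the second. The projection of $E(b,b')$ to $W((x))$ is $L_b$, and its intersection with $W((x))$ is $\ker(\ev_b)$. So, $g$ carries these to $L_{b_1}$ and $\ker(\ev_{b_1})$. By the Bruhat decomposition, $g=i_1x^\zeta wi$, where $i$ and $i_1$ lie in Iwahori subgroups for $b$ and $b_1$, $\zeta\in X_\star(T)$, and $w\in N_G(T)$. Then, $wb+\zeta$ lies in the cell of $b_1$, and the map $U=W^b\lra W^{b_1}$ induced by $g$ belongs to $wG_U$. In the same way, $g'$ gives $w'$.

Since $g$ and $g'$ induce the same map, the restriction of $w^{-1}w'$ to $U$ lies in $G_U$. It normalizes the image of $T$. The surjection $Z_b\lra G_U$ is surjective on Weyl groups, so this restriction comes from some $z\in N_{Z_b}(T)$. As $zb\sim b$, we may replace $w$ by $wz$. This proves the first assertion and the necessity in the second. For the sufficiency, note that $(1,w)$ carries $E(b,b')$ to $E(b,wb')$.
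\end{proof}

\begin{Prop}\label{prop:normal}
{\rm i)} If $\sigma$ is self-dual, every $G$-lattice $E$ satisfies $N(E)\ge r$. Equality holds if and only if $E$ has the local type of some $E(b,b')$.

{\rm ii)} If $\sigma$ is not self-dual, there is a $b\in\ft$ with $N(E(b,b))<r$.
\end{Prop}

\begin{proof}
i) Choose generators $(u_i,v_i)$ of $E$, and apply Lemma \ref{lem:valuative} to the tuples $(u_i)$ and $(v_i)$. After changing the trivializations, $E\subset L_b\oplus L_{b'}$, and the tuples $(\ev_bu_i)$ and $(\ev_{b'}v_i)$ have closed orbits. They have the same invariants, because $E$ is a $G$-lattice. So, they differ by some $g\in G$, and $E$ is contained in $E':=\{(u,v)\mid g\ev_b(u)=\ev_{b'}(v)\}$. By self-duality, $\sum_\psi[\psi(\cdot)]$ vanishes identically. Thus,
\[
N(E)\ge N(E')=r-\tfrac12\bigl(\dim W^b+\dim W^{b'}\bigr)+\dim\bigl(gW^b+W^{b'}\bigr)\ge r.
\]
In the case of equality, $E=E'$ and $gW^b=W^{b'}$. Then, $T$ and $g^{-1}Tg$ are maximal tori of $S_U$, $U=W^b$, so that $g=wz$ with $w\in N_G(T)$ and $z\in S_U$. We apply $w^{-1}$ on the $y$-branch and use \eqref{eq:twist}. The converse follows from \eqref{eq:defect}.

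ii) The function $\sum_\psi[\psi(b)]=\sum_\psi\bigl([\psi(b)]-\psi(b)\bigr)$ is odd, periodic, and constant on cells. By \eqref{eq:defect}, it suffices to show that it has a non-zero Fourier coefficient. We have $[s]-s=\sum_{k\ne0}\exp(2\pi iks)/(2\pi ik)$. Let $\psi_0$ be a shortest weight with $\dim W_{\psi_0}\ne\dim W_{-\psi_0}$. The coefficient at $\psi_0$ is $(\dim W_{\psi_0}-\dim W_{-\psi_0})/(2\pi i)$.
\end{proof}

Together with \eqref{eq:total}, Part i) gives the following refinement of \cite{MS}, Theorem 3.5.

\begin{Cor}\label{cor:selfdual}
If $\sigma$ is self-dual, a singular principal $G$-bundle of degree zero is a principal $G$-bundle on $C^\circ$. At each node, it has defect $r$ and a local type $E(b,b')$.
\end{Cor}

\section{An explicit threshold}

Fix an ample line bundle $\mathcal L$ on $C$ and an integer $\chi$. Let $\ell_j:=\deg(\mathcal L_{|C_j})$, let $g_j$ be the genus of $\wt C_j$, and put $\trk(\G):=\sum_j\ell_j\cdot{\rm rk}(\G_{|C_j})$. We recall the two notions of semistability from \cite{MS} in the language of flags. Let $(\E,\tau)$ be a pseudo $G$-bundle with $\chi(\E)=\chi$.

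One fixes a sufficiently divisible integer $a$. In particular, it is a common multiple of the degrees of a set of homogeneous generators of $\C[W^{\oplus r}]^G$. The tensor field $\varphi_\tau$ collects the forms $f_\tau$, $f\in I_a$. For a flag $\la$ on $\E$, let $\mu(\la;\varphi_\tau)$ be the maximum of $-\la_j(v_1)-\cdots-\la_j(v_a)$, taken over all $j$ and all vectors with $\varphi_\tau(v_1,\dots,v_a)\ne0$. The weighted filtrations $(\E_\bullet,m_\bullet)$ of \cite{MS} are the non-constant flags $\la$ with $\sum_j\ell_j\tr\la_j=0$, and $\chi(\E_\bullet,m_\bullet)=\chi_\E(\la)$. So, $(\E,\tau)$ is \emph{$\delta$-(semi)stable}, if
\[
\chi_\E(\la)+\delta\mu(\la;\varphi_\tau)\ (\ge)\ 0
\]
holds for all such flags. Here, $(\ge)$ stands for $>$ in the case of stability and for $\ge$ in the case of semistability. A singular principal $G$-bundle is \emph{(semi)stable}, if $\chi_\E(\beta)\,(\ge)\,0$ holds for every non-zero tuple $\beta$ of $G$-flags.

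We call a flag on $\E$ \emph{admissible}, if \eqref{eq:adm} holds for the forms $f_\tau$ on every component. This means that all invariants are regular at the points $(x^{\la_j(e_i)}h_j(e_i))_i$. By the choice of $a$, it suffices to check the invariants of degree $a$. So, admissibility is equivalent to $\mu(\la;\varphi_\tau)\le0$. Set
\[
\rho:=\frac{a\delta-\chi}{r\deg(\mathcal L)},\qquad M(\la):=\chi_\E(\la)+\rho\sum_j\ell_j\tr\la_j.
\]

\begin{Lem}\label{lem:M}
The pair $(\E,\tau)$ is $\delta$-(semi)stable if and only if $M(\la)\,(\ge)\,0$ holds for all non-zero admissible flags $\la$.
\end{Lem}

\begin{proof}
Every flag can be written as $\la+s$ with $s\in\Q$ and $\sum_j\ell_j\tr\la_j=0$. It is admissible if and only if $as\ge\mu(\la;\varphi_\tau)$. Finally, $M(\la+s)=\chi_\E(\la)+\delta as$.
\end{proof}

In particular, only the product $a\delta$ matters, and a $\delta$-(semi)stable singular principal $G$-bundle is (semi)stable. Moreover, flags with values in $\{0,1\}$ are admissible. So, $\delta$-semistability implies
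\begin{equation}\label{eq:quotient}
\chi(\mathcal Q)+\rho\trk(\mathcal Q)\ge0\qquad\text{for every torsion free quotient }\mathcal Q\text{ of }\E.
\end{equation}

\begin{Thm}\label{thm:threshold}
Assume $N:=r\chi(\Oh_{\wt C})-\chi\ge0$, and put $N_j:=N$ for all $j$. If $\sigma$ is self-dual and $\chi=r\chi(\Oh_C)$, one may instead take for $N_j$ the number of nodes on $C_j$ multiplied by $r$. Suppose that
\begin{equation}\label{eq:threshold}
a\delta>\chi+r\deg(\mathcal L)\cdot\max_j\frac{g_j-1+N_j}{\ell_j}.
\end{equation}
Then, a pseudo $G$-bundle with Euler characteristic $\chi$ is $\delta$-(semi)stable if and only if it is a (semi)stable singular principal $G$-bundle. Hence, for every such $\delta$, the projective moduli space of \cite{MunPap} is the moduli space of semistable singular principal $G$-bundles.
\end{Thm}

\begin{proof}
Put $\eta_j:=\rho\ell_j+1-g_j$. The assumption says that $\eta_j>N_j$ for all $j$.

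\textbf{Step 1. A $\delta$-semistable pseudo bundle has no bad components.} Suppose that the set $B$ of indices of bad components is non-empty. For $j\in B$, we construct a flag $\kappa_j$ on $\F_j$, such that
\begin{equation}\label{eq:kappa}
\kappa_j\ge0,\qquad\kappa_j-1\text{ is admissible},\qquad\tr\kappa_j\le r-1,\qquad\deg_{\F_j}(\kappa_j)\le0.
\end{equation}
If $\varphi_\tau$ vanishes on $C_j$, take $\kappa_j=0$. Otherwise, apply Lemma \ref{lem:RR} to $H=\GL(W)$, $F=\F_j$, and $u=\varphi_\tau$, so that $\beta_R(u)=\mu(\beta;\varphi_\tau)$ on this component. Since $u$ is a global section, $\deg\mathcal N\ge0$, and the minimizer $\beta$ satisfies $\deg_{\F_j}(\beta)\le0$.

We compare $\beta$ with other flags. First, $\Psi(\max\{\beta,0\})\le\Psi(\beta)$, so $\beta\ge0$. Next, $\Psi(\beta+s)=\Psi(\beta)+2s(\tr\beta-a)+rs^2$, so $\tr\beta=a$. Finally, take the flag which is $0$ on a line in $\ker(h_j)$ and $a/(r-1)$ off this line. There, $\Psi$ has the value $-a^2/(r-1)$. Since $\Psi(\beta)=-\|\beta\|^2$, we get $\|\beta\|^2\ge a^2/(r-1)$. The flag $\kappa_j:=a\beta/\|\beta\|^2$ has $\mu(\kappa_j;\varphi_\tau)=-a$ and satisfies \eqref{eq:kappa}.

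For $j\notin B$, set $\kappa_j:=1$. Then, $\la:=\kappa-1$ is admissible. We apply \eqref{eq:colength} to $\E\subset\nu_\star\F$. We have $\kappa_c\ge0$ at all points and $\kappa_c=1$ at good points. For $j\notin B$, the number $-\deg_{\F_j}(\kappa_j)=-\deg\F_j$ counts the zeros of $\det_\tau$ on $\wt C_j$. Therefore,
\[
\chi_\E(\kappa)\le\sum_j(1-g_j)\tr\kappa_j-\sum_{c\text{ good}}N_c.
\]
Using $\chi_\E(\la)=\chi_\E(\kappa)-\chi$ and $\tr\la_j=\tr\kappa_j-r$, we find
\[
M(\la)\le N-\sum_{c\text{ good}}N_c+\sum_{j\in B}\eta_j\tr\la_j\le N-\sum_{c\text{ good}}N_c-\sum_{j\in B}\eta_j.
\]
Now, $N-\sum_{c\text{ good}}N_c\le\sum_{j\in B}N_j$. This is clear for $N_j=N$. In the self-dual case, it holds because $N=rn$ and good nodes have defect at least $r$, by Proposition \ref{prop:normal}. So, $M(\la)<0$, contrary to Lemma \ref{lem:M}.

\textbf{Step 2. A (semi)stable singular principal bundle is $\delta$-(semi)stable.} Away from the zeros of $\det_\tau$, the bundle $\F_j$ is associated with a principal $G$-bundle. At each zero, Lemma \ref{lem:valuative} provides a trivialization in which the completion of $\F_j$ lies in some $L_b$. Choose a cover $\pi_j\colon Y_j\lra\wt C_j$ which is totally ramified, of sufficiently divisible order, over these points. Using the $x^b$ as local frames, we get a principal $G$-bundle $P_j$ on $Y_j$ with $\pi_j^\star\F_j\subset P_j(W)$. The colength of this inclusion is $-\deg(\pi_j)\deg(\F_j)$.

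Let $\la\ne0$ be admissible, and let $\beta_j$ be the $G$-flag nearest to $\la_j$. Being unique, it is defined over the function field of $C_j$. By Corollary \ref{cor:nearest}, $\deg_{P_j(W)}(\la_j)\ge\deg_{P_j(W)}(\beta_j)$ and $\la_j\le\beta_j+\tr\la_j$. Applying \eqref{eq:colength} and \eqref{eq:lipschitz} on $Y_j$ and dividing by $\deg(\pi_j)$ gives
\[
\deg_{\F_j}(\la_j)-\deg_{\F_j}(\beta_j)\ge\deg(\F_j)\cdot\tr\la_j.
\]
We apply the same two formulas to $\E\subset\nu_\star\F$, with $s=\sum_{C_j\ni c}\tr\la_j$ at the point $c$. Recall here that $\tr\la_j\ge0$. The result is
\[
\chi_\E(\la)-\chi_\E(\beta)\ge\sum_j\Bigl(1-g_j-\sum_{c\in C_j}N_c\Bigr)\tr\la_j.
\]
By \eqref{eq:total} or Corollary \ref{cor:selfdual}, $\sum_{c\in C_j}N_c\le N_j$. Hence,
\[
M(\la)\ge\chi_\E(\beta)+\sum_j(\eta_j-N_j)\tr\la_j.
\]
We have $\chi_\E(\beta)\ge0$. If some trace is positive, then $M(\la)>0$. Otherwise, $\la$ is a tuple of $G$-flags, by Corollary \ref{cor:adm}, and $M(\la)=\chi_\E(\la)\,(\ge)\,0$.
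\end{proof}

\begin{Rem}\label{rem:sharp}
i) On an irreducible curve and in degree zero, \eqref{eq:threshold} reads $a\delta>r(r-1)n$. The genus does not enter.

ii) Assume that $r\ge3$, that all the $g_j$ are positive, and that $N\ge3n$. Then, the theorem becomes false, if $N$ is replaced in \eqref{eq:threshold} by a number less than $N-3n$, provided the bound for $N-3n$ is positive. Take $G=\SL_{r-1}$ and $W=\C^{r-1}\oplus\C$. Let $F$ be a bundle of rank $r-1$ on $\wt C$, semistable on each component, whose determinant is the ideal sheaf of the $2n$ points over the nodes. Let $D$ be an effective divisor of degree $N-3n$ on $C_j\cap C^\circ$. Then, $\E:=\nu_\star F\oplus\Oh_C(-D)$ is a singular principal $G$-bundle with $\chi(\E)=\chi$. It is semistable, because $\chi_\E(\beta)=\deg_F(\beta)$ for $G$-flags $\beta$. Its quotient $\Oh_{C_j}(-D)$ violates \eqref{eq:quotient}, if $\eta_j<N-3n$.
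\end{Rem}

\subsection*{Standard representations}
Now, let $C$ be stable of genus $g\ge2$, $\mathcal L=\omega_C$, and $\chi=r(1-g)$. Then,
\begin{equation}\label{eq:eps}
\rho=\tfrac12+\eps,\qquad\eps:=\frac{a\delta}{2r(g-1)}.
\end{equation}
We put $D(\G):=\chi(\G)+\frac12\trk(\G)$ and $D(\la):=\sum_\gamma\gamma D(\gr_\gamma\E)$. So, $D(\E)=0$ and $M(\la)=D(\la)+\eps\sum_j\ell_j\tr\la_j$. By Serre duality, $D(\G^\vee)=-D(\G)$ for torsion free $\G$. Semistability of sheaves refers to the slope $D/\trk$.

\begin{Prop}\label{prop:standard}
In this situation, if $\sigma$ is standard, the conclusion of Theorem {\rm\ref{thm:threshold}} holds for every $\delta>0$.
\end{Prop}

\begin{proof}
Suppose that all quadratic invariants vanish on a tuple of vectors in $W$. Its components in the trivial summands vanish, and its components in the copies of $V_i$ span an isotropic subspace of $V_i$. So, the tuple lies in the null cone. By Hilbert's theorem, $\C[W^{\oplus r}]^G$ is integral over the subring generated by the quadratic invariants. Hence, admissibility may be tested on $I_2$.

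Let $\la$ be the Harder--Narasimhan filtration of $\E$, where the factor of slope $s$ is given the weight $-s$. For $\gamma+\gamma'<0$, there is no non-zero homomorphism $\E_{\le\gamma}\lra(\E_{\le\gamma'})^\vee$. So, $\la$ is admissible. We have $\sum_j\ell_j\tr\la_j=-D(\E)=0$ and $M(\la)=\chi_\E(\la)=-\sum_\gamma\gamma^2\trk(\gr_\gamma\E)$. If there are no bad components, $\la$ consists of $G$-flags, by Corollary \ref{cor:adm}. Thus, each of the two notions of semistability forces $\E$ to be a semistable sheaf.

For a (semi)stable singular principal bundle, we infer $D(\la)\ge0$ for all flags. So, $M(\la)>0$ for all admissible flags except, possibly, tuples of $G$-flags. It is therefore $\delta$-(semi)stable. Conversely, let $(\E,\tau)$ be $\delta$-semistable, and let $\mathcal K$ be the kernel of $\E\lra\E^\vee\otimes I_2^\vee$. Both sheaves are semistable of slope zero, so $D(\mathcal K)=0$. The flag which is $-1$ on $\mathcal K$ and $0$ elsewhere is admissible, and $M$ takes the value $-\eps\trk(\mathcal K)$ on it. Hence, $\mathcal K=0$, and all the $h_j$ are injective.
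\end{proof}

\section{Singular principal bundles on stable curves}

\subsection*{Semistable bundles with prescribed local types}
The form $\sum_\psi\psi^2$ on $\ft$ is positive definite. So, we may define $\xi\colon\ft\lra\ft$ by
\begin{equation}\label{eq:xi}
\sum_\psi\psi\bigl(\xi(b)\bigr)\cdot\psi=\sum_\psi[\psi(b)]\cdot\psi.
\end{equation}
This map is odd and commutes with the affine Weyl group. Since $[\,\cdot\,]$ is non-decreasing, the scalar product of $\xi(b)-\xi(b')$ and $b-b'$ is non-negative. Taking for $b'$ the mirror image of $b$ in an affine root hyperplane shows that no such hyperplane strictly separates $b$ from $\xi(b)$. So, $b$ and $\xi(b)$ lie in the closure of one alcove.

Prescribe a lattice $E(b,b')$ at each node of $C$. This assigns an element $b_p\in\ft$ to each point $p\in\wt C$ over a node, and we put $\xi_p:=\xi(b_p)$. Suppose that we are given a flat $G$-bundle on $C^\circ$ with monodromy in a maximal compact subgroup, such that the local monodromy at $p$ is conjugate to $\exp(2\pi i\xi_p)$. Such a bundle exists on $C_j\cap C^\circ$ in the following two cases.
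\begin{itemize}
\item If $g_j\ge1$, because every element of a compact connected semisimple group is a commutator \cite{Go}.
\item If $\sum_{p\in\wt C_j}\xi_p\in X_\star(T)$. Here, we choose the monodromy in $T$.
\end{itemize}
Around $p$, there is a holomorphic trivialization in which $x^{\xi_p}$ is a flat frame. These trivializations extend the bundle to an algebraic $G$-bundle on $\wt C$. Inserting the prescribed lattices, we obtain a singular principal $G$-bundle $(\E,\tau)$ on $C$.

\begin{Prop}\label{prop:examples}
This singular principal $G$-bundle is semistable. If $\beta$ is a tuple of $G$-flags with $\chi_\E(\beta)=0$, the associated graded singular principal $G$-bundle has the same local types as $(\E,\tau)$.
\end{Prop}

\begin{proof}
Choose a cover $Y\lra\wt C$ of sufficiently divisible degree $e$ which is totally ramified over the points $p$. The flat bundle gives a unitary flat vector bundle $F$ on $Y$, with lattice $x^{\xi_p}W[[x^{1/e}]]$ over $p$. It is semistable of degree zero on each component, so $\deg_F(\beta)\ge0$ for every tuple $\beta$ of $G$-flags.

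At $p$, take the Iwahori subgroup of an alcove whose closure contains $b_p$ and $\xi_p$. By the Iwasawa decomposition, a change of trivialization from this subgroup makes $\beta$ the flag of an element $\zeta_p\in\ft$. This change preserves the lattices of $\F$ and $F$. With \eqref{eq:xi} and $\sum_\psi\psi=0$, we find
\begin{align*}
\deg_\F(\beta)-\frac1e\deg_F(\beta)&=\sum_p\sum_\psi\psi(\zeta_p)\bigl(\psi(\xi_p)-\lceil\psi(b_p)\rceil\bigr)\\
&=\sum_p\sum_\psi\psi(\zeta_p)\bigl([\psi(b_p)]-\lceil\psi(b_p)\rceil+\tfrac12\bigr)=\frac12\sum_p\tr\ol\beta_p,
\end{align*}
where $\ol\beta_p$ is the flag which $\beta$ induces on $W^{b_p}$ via $\ev_{b_p}$. Let $c$ be a node with preimages $p$ and $p'$. The stalk $(\nu_\star\F/\E)_c$ is $U=W^{b_p}$, and each step of its flag $\beta_c$ is the sum of the corresponding steps of $\ol\beta_p$ and $\ol\beta_{p'}$. So, $2\tr\beta_c\le\tr\ol\beta_p+\tr\ol\beta_{p'}$, with equality only for $\ol\beta_p=\ol\beta_{p'}$. By \eqref{eq:colength},
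\[
\chi_\E(\beta)=\deg_\F(\beta)-\sum_c\tr\beta_c\ge\frac1e\deg_F(\beta)\ge0.
\]

Suppose $\chi_\E(\beta)=0$. In the new trivializations, the lattice at $c$ is glued by some $z\in G_U$, as in \eqref{eq:twist}, and $z$ carries the flag of $\zeta_p$ on $U$ to that of $\zeta_{p'}$. The graded lattice is glued by the isomorphism $\gr(z)$. This is a limit of the elements $q^{\zeta_{p'}}zq^{-\zeta_p}$, so it lies in the closed subgroup $G_U\subset\GL(U)$. Now, \eqref{eq:twist} applies.
\end{proof}

\subsection*{The growth of the threshold}
For $g\ge2$, let $\Delta_\sigma(g)$ be the least number $d\ge0$, such that the conclusion of Theorem \ref{thm:threshold} holds for $a\delta>d$ on all stable curves $C$ of genus $g$, with $\mathcal L=\omega_C$ and $\chi=r(1-g)$.

\begin{Thm}\label{thm:growth}
{\rm i)} If $\sigma$ is standard, then $\Delta_\sigma(g)=0$.

{\rm ii)} If $\sigma$ is self-dual, then $\Delta_\sigma(g)\le6r^2(g-1)$. If, in addition, $\sigma$ is not standard, there is an integer $m\ge3$, depending only on $\sigma$, with
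\[
\Delta_\sigma(g)\ge\frac{r(g-1)}{m-2}\qquad\text{for all }g\ge m.
\]

{\rm iii)} If $\sigma$ is not self-dual, then $(g-1)(2g-3r)\le\Delta_\sigma(g)\le6r^2(g-1)^2$.
\end{Thm}

\begin{proof}
Part i) is Proposition \ref{prop:standard}. Let $n_j$ be the number of points of $\wt C_j$ over the nodes, so that $\ell_j=2g_j-2+n_j\ge1$. The right hand side of \eqref{eq:threshold} is at most $2r(g-1)\max_j(N_j/\ell_j)$. In general, $N_j=rn\le3r(g-1)$. In the self-dual case, we may take $N_j\le rn_j\le3r\ell_j$. This gives the upper bounds.

Let $\sigma$ be self-dual and not standard. By Lemma \ref{lem:standard} in the appendix, there are a point $b\in\ft$ with $W^b=W^T$ and a weight $\psi$ with $\psi(\xi(b))\ne[\psi(b)]$. Passing to $-\psi$ if necessary, $\psi(\xi(b))<[\psi(b)]$. Choose $m\ge3$ with $m\xi(b)\in X_\star(T)$. Let $C$ consist of $C_1=\mathbb P^1$ and a smooth curve of genus $g-m+1$, meeting in $m$ nodes. We prescribe $E(b,-b)$ at each node, with $b$ on the side of $C_1$, and apply Proposition \ref{prop:examples}. The result has degree zero, by \eqref{eq:total} and \eqref{eq:defect}. Its quotient $\F_1$ is a direct sum of line bundles, and one of them, $\mathcal Q$, has degree $m\bigl(\psi(\xi(b))-\lceil\psi(b)\rceil\bigr)$. So, $D(\mathcal Q)=m\bigl(\psi(\xi(b))-[\psi(b)]\bigr)$ is a negative element of $\frac12\Z$, and $\trk(\mathcal Q)=m-2$. By \eqref{eq:quotient} and \eqref{eq:eps}, $\delta$-semistability requires $(m-2)\eps\ge\frac12$. This is the lower bound in ii).

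Let $\sigma$ be not self-dual. By Proposition \ref{prop:normal}, there is a $b$ with $s:=r-N(E(b,b))\ge1$. Let $C$ be a chain of $g$ elliptic curves, starting with $C_1$, and $k:=\lfloor(g-1)/r\rfloor$. Prescribe $E(b,b)$ at $rk$ nodes and $E(0,0)$ at the others. Proposition \ref{prop:examples} gives a semistable object of degree $rks$. Twist it by the ideal sheaf of $ks$ points of $C_1\cap C^\circ$, and restrict $\tau$. The degree becomes zero. Semistability is preserved, because $G$-flags have trace zero. The quotient $\F_1$ of the new sheaf has $\chi(\F_1)\le-rk$ and $\trk(\F_1)=r$. So, $\delta$-semistability requires $\rho\ge k$, that is, $a\delta\ge(g-1)(2rk-r)$. Finally, $rk\ge g-r$.
\end{proof}

\subsection*{Limits of principal bundles}
A singular principal $G$-bundle on a nodal curve $C$ is \emph{smoothable}, if it is the special fiber of a flat family over $\C[[q]]$ whose generic fiber is a principal $G$-bundle on a smooth curve. It is a \emph{limit of principal bundles on $C$}, if there is such a family on the constant curve $C\times{\rm Spec}\,\C[[q]]$ instead. It is \emph{balanced}, if it is a principal $G$-bundle on $C^\circ$ and all its local types are balanced. The proof of Part i) below is the usual passage to twisted curves. Part ii) is close to the lifting to the normalization in \cite{Wil}, Section 4.

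\begin{Prop}\label{prop:limits}
{\rm i)} A singular principal $G$-bundle is smoothable if and only if it is balanced.

{\rm ii)} It is a limit of principal bundles on $C$ if and only if it is balanced and each of its local types is of the form $E(b,-b)$, where $0$ lies in the closure of the cell of $b$.
\end{Prop}

\begin{proof}
Consider a family of either kind. Its sheaf has depth two at closed points, and it is locally free off the nodes of the special fiber. There, the zero locus of $\det_\tau$ is a divisor which consists of finitely many closed points. So, it is empty, and we have a principal $G$-bundle off these nodes. We will also use that a principal $G$-bundle on the complement of a closed point in a regular surface extends over that point. Indeed, the associated vector bundle extends, and so does the reduction to $G$, because $\GL(W)/G$ is affine.

i) Near a node, a smoothing has the equation $xy=q^e$. It is the quotient of ${\rm Spec}\,\C[[u,v]]$ by $\mu_e$, where $x=u^e$, $y=v^e$, $q=uv$, and $\mu_e$ acts with weights $1,-1$. The pullback of the principal bundle extends to an equivariant one. By Hensel's lemma and the linear reductivity of $\mu_e$, it is the trivial bundle with the action given by a homomorphism $\mu_e\lra G$. We may assume that this homomorphism takes values in $T$. Having depth two, the completed sheaf is $(W\otimes\C[[u,v]])^{\mu_e}$. Its reduction modulo $q$ is $(W\otimes\C[[u,v]]/(uv))^{\mu_e}$, and this is a lattice $E(b,-b)$.

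Conversely, let $(\E,\tau)$ be balanced, and choose $e$ with $eb\in X_\star(T)$ at all nodes. Choose a smoothing of $C$ with local equations $xy=q^e$, and let $\mathfrak C$ be the twisted curve over it with the above charts. The frames $x^b$ and $y^{-b}$ transform in the same way under $\mu_e$. They extend the bundle on $C^\circ$ to a principal $G$-bundle $P_0$ on the special fiber $\mathfrak C_0$, and $\E$ is the direct image of $P_0(W)$. Since $H^2(\mathfrak C_0,{\rm ad}\,P_0)=0$, Grothendieck's existence theorem extends $P_0$ to a bundle $P$ on $\mathfrak C$. The direct image functor to the coarse space is exact (see \cite{AV} for both facts). So, the direct image of $P(W)$, with its invariant forms, is the required family.

ii) Take a principal $G$-bundle $P$ on $\wt C\times{\rm Spec}\,\C[[q]]$, trivialized along the preimages of the nodes, and an element $\zeta\in X_\star(T)$ for each node. Consider the sections of $\nu_\star P(W)$ whose pairs of values over the nodes lie in the saturation of the graph of $q^\zeta$ in $(W\oplus W)[[q]]$. They form a flat family of singular principal $G$-bundles whose generic fiber is principal. The special fiber has the local types $E(b,-b)$, $b$ a small negative multiple of $\zeta$. Every object as in the statement arises in this way, with $P$ constant.

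Conversely, a family on the constant curve gives, by pullback and extension, a bundle $P$ with gluing maps in $G(\C((q)))$. By the Cartan decomposition, these are of the form $q^\zeta$ in suitable trivializations. The given family and the one just constructed agree off the nodes of the special fiber and have depth two there. So, they are equal.
\end{proof}

\begin{Thm}\label{thm:density}
Let $C$ be a connected nodal curve with at least one node. Consider the singular principal $G$-bundles of degree zero on $C$.

{\rm i)} They are all principal $G$-bundles on $C^\circ$ if and only if $\sigma$ is self-dual.

{\rm ii)} They are all smoothable if and only if $\sigma$ is almost standard.

{\rm iii)} They are all limits of principal bundles on $C$ if and only if $\sigma$ is standard.
\end{Thm}

\begin{proof}
i) One direction is Corollary \ref{cor:selfdual}. If $\sigma$ is not self-dual, we modify the trivial bundle at one node by a lattice of defect less than $r$. The degree becomes positive. Then, we pass to a subsheaf of degree zero whose quotient is supported on $C^\circ$.

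ii) By i) and Proposition \ref{prop:limits}, we may assume that $\sigma$ is self-dual. By Corollary \ref{cor:selfdual} and \eqref{eq:defect}, the local types occurring in degree zero are exactly the $E(b,b')$. By Lemma \ref{lem:iso} and Proposition \ref{prop:classification} in the appendix, these are all balanced if and only if $\sigma$ is almost standard.

iii) By Proposition \ref{prop:limits} and ii), we may assume that $\sigma$ is almost standard. If it is standard, the non-zero weights are $\pm e_i$ for a basis $(e_i)$ of the character group. So, every cell has a translate with $0$ in its closure. Otherwise, let $e$ be a root of a factor $\SO_3$ which acts through $\C^5$, and choose $b$ with $e(b)=\frac12$. If $E(b,-b)$ has the local type of $E(b_1,-b_1)$, Lemma \ref{lem:iso} shows that $e$ is constant on the cell of $b_1$, with a value in $\frac12+\Z$. So, the condition of Proposition \ref{prop:limits}, ii), fails.
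\end{proof}

Fix $g\ge2$ and $\delta$ with $a\delta>\Delta_\sigma(g)$. Let $\Theta\colon\SPB_g\lra\ol{\mathcal M}_g$ be the universal moduli space of \cite{MunUniv}. It is the good quotient of a parameter scheme $\mathfrak R$ by a product of two special linear groups. One of them changes the pluricanonical embedding of the curve, and the other one the presentation of the sheaf as a quotient. The orbits are the isomorphism classes of stable curves with a semistable singular principal $G$-bundle of degree zero. We call the objects with closed orbit \emph{polystable}.

\begin{Thm}\label{thm:universal}
The closure of $\Theta^{-1}({\mathcal M}_g)$ in $\SPB_g$ consists of the points whose polystable representative is balanced. It contains every point of $\SPB_g$ if and only if $\sigma$ is almost standard. In all other cases, $\SPB_g$ has an irreducible component which lies over the boundary of $\ol{\mathcal M}_g$.
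\end{Thm}

\begin{proof}
By Proposition \ref{prop:limits} and the openness of semistability, the balanced objects form the closure in $\mathfrak R$ of the locus where the curve is smooth. The image of a closed invariant subset under a good quotient is closed, and it consists of the points whose closed orbit lies in that subset. This proves the first assertion. The almost standard case follows from Theorem \ref{thm:density}.

Let $\sigma$ be not almost standard. If it is self-dual, prescribe an unbalanced $E(b,b')$ on an irreducible curve with one node. Its normalization has genus $g-1\ge1$. If it is not self-dual, prescribe $E(b,b)$ and $E(-b,-b)$ on an irreducible curve with two nodes, with $b$ as in Proposition \ref{prop:normal}, ii). Here, the $\xi_p$ add up to zero, and the two defects add up to $2r$ but differ from $r$. In both cases, Proposition \ref{prop:examples} gives a semistable $(\E,\tau)$ of degree zero with an unbalanced local type.

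The associated polystable object is its limit in $\mathfrak R$ under a one parameter subgroup. This subgroup does not move the curve, because stable curves have stable Hilbert points. So, the limit is the graded object of a flag $\la$ on $\E$. We add a constant to $\la$ in order to achieve $\mu(\la;\varphi_\tau)=0$. The limit has no bad components, so its determinant is non-zero on each $C_j$, which means that $\tr\la_j=0$. By Corollary \ref{cor:adm}, $\la$ consists of $G$-flags. The limit is semistable and carries both the flag of its grading and that of the opposite grading, so $\chi_\E(\la)=0$. By Proposition \ref{prop:examples}, it has the same local types as $(\E,\tau)$. Thus, it is not balanced.
\end{proof}

\section*{Summary and outlook}

The moduli spaces of \cite{MS} are reached at the explicit threshold \eqref{eq:threshold}. On stable curves, no restriction on $\delta$ is needed in any genus exactly if $\sigma$ is standard, and the threshold has the right order of growth in $g$ for every other representation. The universal moduli space is the closure of Ramanathan's family exactly if $\sigma$ is almost standard. In general, one has to pass to the balanced objects. We have not determined the leading constants in Theorem \ref{thm:growth}. Also, Theorem \ref{thm:universal} concerns the underlying sets. It rules out flatness outside the almost standard case, but it does not decide whether the scheme structure is flat in that case. The pair $(\SO_3,\C^5)$ seems the most interesting one for this question.

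\section*{Appendix}

\renewcommand\thesection{\Alph{section}}
\setcounter{section}{1}
\setcounter{Thm}{0}

We prove the two characterizations of representations which were used above. A \emph{flat} is a subspace of $\ft$ which is cut out by a possibly empty set of weights. A point $b$ of a flat is \emph{general}, if $\psi(b)\notin\Z$ for all weights $\psi$ which do not vanish on the flat.

\begin{Lem}\label{lem:standard}
Suppose that, for any two general points $b,b'$ of $\ft$, there is a $\zeta\in\ft$ with $[\psi(b)]-[\psi(b')]=\psi(\zeta)$ for all weights $\psi$. Then, $\sigma$ is standard.
\end{Lem}

\begin{proof}
Let $\psi\ne0$ be a longest weight on its line. Choose $b$ and $b'$ on opposite sides of the hyperplane $\psi=1$, close to a generic point of it. Then, $\psi(\zeta)\ne0$, and all weights other than $\pm\psi$ vanish on $\zeta$. So, up to sign, the distinct non-zero weights are linearly independent. As the weights add up to zero, they are $\pm e_1,\dots,\pm e_l$, $l$ the rank of $G$. The $e_i$ are orthogonal for the invariant scalar product defined by $\sum_\psi\psi^2$.

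Let $W'$ be a non-trivial irreducible summand of $W$. Its non-zero weights are the $\pm e_i$ for $i$ in some set $S$. All of them are vertices of their convex hull, so they form one orbit of the Weyl group. The image of $G$ in $\GL(W')$ has rank $\#S$, and its roots are among the $\pm e_i\pm e_j$, $\pm e_i$, $\pm2e_i$. By transitivity, they include all $e_i-e_j$, after suitable sign changes. Having full rank, they form a system of type $B$, $C$, or $D$ in the usual coordinates, and $W'$ is the defining representation. Non-isomorphic summands have disjoint sets $S$. Counting ranks shows that each simple ideal of ${\rm Lie}(G)$ acts non-trivially on only one isotypic component. So, $G$ is the product of its images.
\end{proof}

\begin{Prop}\label{prop:classification}
The following conditions are equivalent.
\begin{itemize}
\item[\rm i)] For all $b,b'\in\ft$ with $W^b=W^{b'}$, there is a $w\in N_G(T)$ which acts trivially on $W^b$ and satisfies $wb\sim b'$.
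\item[\rm ii)] The representation $\sigma$ is almost standard.
\end{itemize}
\end{Prop}

\begin{proof}
\textbf{ii) $\Longrightarrow$ i).} It suffices to treat one factor. For a defining representation, $W^b=W^{b'}$ implies $b\sim b'$. For $(\SO_3,\C^5)$, the weights are $0,\pm e,\pm2e$. The only different classes with the same $W^b$ are given by $0<e(b)<\frac12$ and $\frac12<e(b)<1$. They are exchanged by the reflection, and this acts trivially on $W^T$.

\textbf{i) $\Longrightarrow$ ii).} We use i) only for pairs of general points of one flat. In this form, it passes to every subrepresentation $W'$ and the image of $G$ in $\GL(W')$. Indeed, the preimage of a flat for $W'$ is a flat for $W$, and general points may be lifted and moved slightly. Let $\Omega$ be the kernel of the action of the Weyl group on $W^T$. We note two consequences of i).

(a) \emph{If $\Omega$ fixes $\exp(2\pi ib)$ for a general point $b$ of $\ft$, then $\sigma$ is standard.} In fact, all general points are then equivalent, and Lemma \ref{lem:standard} applies.

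(b) \emph{Let $\zeta$ be a primitive cocharacter which spans a flat, and $m(\zeta):=\max_\psi|\psi(\zeta)|$. Then, $m(\zeta)\le2$. If $m(\zeta)=2$, there is a root $\alpha$ with $\alpha^\vee\in\Q_{>0}\zeta$ and $s_\alpha\in\Omega$.} In fact, an element $w$ as in i) fixes the weights which vanish on $\zeta$. So, it acts on $\ft$ as the identity or as a reflection with $w\zeta=-\zeta$. The images of the cell $(0,1/m(\zeta))\cdot\zeta$ under these elements and under $\Z\zeta$ must contain all general points of the line.

\emph{Irreducible representations.} Let $W$ be irreducible and faithful. If $W^T=0$, a central element acts by a scalar other than $1$, and (a) applies. So, assume $W^T\ne0$. Then, $G$ is adjoint, and the weights are the points of the root lattice in their convex hull. They include the short roots of every simple factor. Here, all roots of a simply laced factor count as short.

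Suppose first that $m(\zeta)=2$ occurs, and let $\alpha$ be as in (b). We claim that $\alpha$ is a weight. If $\alpha$ is long, its stabilizer in the Weyl group fixes only the line through $\alpha$. Averaging a weight $\psi$ with $\psi(\alpha^\vee)\ge2$ over this stabilizer gives $\frac12\psi(\alpha^\vee)\alpha$, and the claim follows. The reflection $s_\alpha$ acts by $-1$ on the zero weight space of the three dimensional irreducible $\SL_2$-module. So, this module does not occur in $\bigoplus_kW_{k\alpha}$, and $2\alpha$ must be a weight, too. Hence, $\alpha(\zeta)=1$ and $\alpha^\vee=2\zeta$. This means that $\alpha$ is a short root $e_1$ of a factor $\SO_{2k+1}$, $k\ge1$.

If $G$ has rank at least two, there is a weight $\psi\notin\Q\alpha$ with $\psi(\zeta)\ne0$. We may take $e_1+e_2$, if $k\ge2$, and otherwise the sum of $\alpha$ and a short root of another factor. Choose a one dimensional flat $\Q\zeta'$ on which $\psi$ vanishes and $\alpha$ does not. As $2\alpha$ is a weight, $m(\zeta')=2$. So, $2\zeta'$ is also the coroot of a short root in a factor $\SO_{2k'+1}$. Two such roots are proportional or orthogonal, and both alternatives contradict the choice of $\zeta'$. Thus, $G=\SO_3$ and $W=\C^5$.

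Suppose next that always $m(\zeta)=1$. Then, there is no relation $\psi+\psi''=2\psi'$ between weights with $\psi\ne\psi'\ne0$. To see this, evaluate on a one dimensional flat on which $\psi'$ does not vanish, chosen inside $\ker\psi$ if $\psi\notin\Q\psi'$. The highest weight $\psi$ is not minuscule, so $\psi(\alpha^\vee)\ge2$ for some root $\alpha$. For each such root, the weights $\psi,\psi-\alpha,\psi-2\alpha$ show that $\psi=\alpha$. Hence, $G$ is simple, and the non-zero weights are the short roots. We go through the types.
\begin{itemize}
\item In type $B$, the representation is standard.
\item In the simply laced case, $\Omega$ is trivial, and (a) applies.
\item In type $G_2$, $\Omega$ is the Weyl group of the subgroup $\SL_3$. A generator of the center of that subgroup is general, so (a) excludes this case.
\item In type $F_4$, the flat $e_2=e_3=e_4=0$ has $m(\zeta)\ge2$, because $e_1$ and $\frac12(e_1+\cdots+e_4)$ are weights.
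\item In type $C_k$, $k\ge3$, $\Omega$ is the group of sign changes. Order the coordinates of a general point by their distances from $\Z$. This ordering is constant on cells, preserved by $\Omega$, and preserved or reversed by translations from $X_\star(T)$. Since all $k!>2$ orderings occur, i) fails.
\end{itemize}

\emph{The general case.} Every non-trivial irreducible summand of $W$ is now of one of the three permitted kinds. It remains to show that no simple ideal $\mathfrak a\subset{\rm Lie}(G)$ acts non-trivially on two non-isomorphic summands $W_1$ and $W_2$. Suppose the contrary. We may assume $W=W_1\oplus W_2$, and this is not standard. If $W^T=0$, the center acts on both summands by non-trivial characters. Some central element lies in neither kernel, contrary to (a). So, let $W_1^T\ne0$. Then, $\mathfrak a=\mathfrak{so}_{2k+1}$, and $k\le2$, since $\mathfrak a$ occurs in two different permitted representations. Up to exchanging the summands, the possibilities are as follows.
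\begin{itemize}
\item $k=1$, $W_1=\C^3$, and $W_2$ is $\C^2$, $\C^2\otimes\C^2$, or $\C^5$. Then, $\Omega$ acts trivially on $\ft\cap\mathfrak a$, and this line contains general points of $\ft$. This contradicts (a).
\item $k=1$, $W_1=\C^5$, and $W_2=\C^2$. Then, $m(\zeta)=4$, contrary to (b).
\item $k=1$, $W_1=\C^5$, and $W_2=\C^2\otimes\C^2$. The weights are $0,\pm2e,\pm4e,\pm e\pm e'$. The flat $e=e'$ has $m(\zeta)=2$ and contains no coroot, contrary to (b).
\item $k=2$, $G=\Symp_4$, and $W=\C^5\oplus\C^4$. The weights are $0,\pm e_1\pm e_2,\pm e_1,\pm e_2$. The flat $e_1=e_2$ has $m(\zeta)=2$, but $s_{e_1+e_2}$ acts by $-1$ on $W^T$. This contradicts (b).
\end{itemize}
So, $G$ is the product of its images in the non-isomorphic irreducible summands, and $\sigma$ is almost standard.
\end{proof}

\end{document}
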